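\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Osc}{Osc}

\begin{document}

\title[Lyapunov criterion for super Poincar\'e]{A short proof of the Lyapunov criterion for super Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattiaux, Guillin, Wang and Wu showed that a Lyapunov function transfers a super Poincar\'e inequality from a reference measure to a given probability measure, and gave two explicit rates. We obtain both rates from one computation: we split the test function as $(f\sin\theta,f\cos\theta)$ and add three elementary inequalities. The second rate needs a normalizing constant and a truncation at large parameters; examples show that it is false without them.
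\end{abstract}

\maketitle

\section{\bf Introduction.}

Since \cite{BCG,BBCG}, Lyapunov functions have been a standard tool for proving functional inequalities. For inequalities stronger than Poincar\'e's, the basic result is Theorem 2.1 of Cattiaux, Guillin, Wang and Wu \cite{CGWW}. This note gives a simpler proof of it. We first recall the objects involved.

Let $M$ be a connected complete Riemannian manifold, with or without boundary, with distance $\rho$ and volume $dx$. To a probability measure $d\mu=e^{-V}dx$ we attach
$$\LL=\Delta-\nabla V\cdot\nabla,\qquad \EE(f)=\int|\nabla f|^2d\mu .$$
Following Wang \cite{w00}, $\mu$ satisfies a super Poincar\'e inequality (SPI) with rate $\alpha$ if
\begin{equation}\label{SP}
\mu(f^2)\le s\,\EE(f)+\alpha(s)\,\mu(|f|)^2
\end{equation}
for all $s>0$ and all $f$. The same definition is used for infinite measures. Depending on the rate, one recovers Nash, defective logarithmic Sobolev or $F$-Sobolev inequalities, see \cite{Wbook}. The Lyapunov condition is the following.
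\begin{itemize}
\item[{\bf(L)}] For some functions $W\ge1$ and $\phi>0$, some $b>0$ and some ball $B=B(o,r_0)$,
$$\frac{\LL W}{W}\le-\phi+b\,\one_B .$$
\end{itemize}
The theorem of \cite{CGWW} says that if $\phi$ tends to infinity and a reference measure $\lambda$ satisfies (SPI), then so does $\mu$, with either of two explicit rates.

The original proof cuts the \emph{integral} $\mu(f^2)$ along a compact set $A$. The outer part is bounded by the whole energy and the inner part. For the inner part one derives a local inequality for $\lambda$, whose error term involves the outer part again, and transfers it to $\mu$ in two different ways. Each transfer is followed by its own substitution, absorption and choice of parameters. The later accounts known to us \cite{CG10,BGW,CG16,CKP} keep this splitting, and start from a local inequality which is assumed or is known for Euclidean domains.

Our idea is to cut the \emph{function}, in such a way that its energy is shared between the pieces. If $u=f\sin\theta$ and $v=f\cos\theta$, the cross terms cancel and
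\begin{equation}\label{IMS}
u^2+v^2=f^2,\qquad |\nabla u|^2+|\nabla v|^2=|\nabla f|^2+f^2|\nabla\theta|^2 .
\end{equation}
Let $\theta$ decrease from $\pi/2$ on a large set $A$ to $0$, with slope at most $s^{-1/2}$. Then $v$ lives where $\phi$ is large. The function $u$ has compact support, so the global inequality for $\lambda$ applies to it directly. These two facts and \eqref{IMS} give
\begin{gather*}
2\mu(v^2)\le s\EE(v),\qquad 2\mu(u^2)\le s\EE(u)+\alpha(s)\mu(|f|)^2,\\
s\EE(u)+s\EE(v)\le s\EE(f)+\mu(f^2),
\end{gather*}
and the sum of the three is \eqref{SP}. To reach the constants of \cite{CGWW} for large $s$ as well, we only have to start $\theta$ from a smaller angle.

The ingredients are classical. Identity \eqref{IMS} is the IMS localization formula, which is used in the same spirit to prove Persson's theorem on the essential spectrum \cite[Chapter 3]{CFKS}. Testing (L) against $v^2/W$ is the argument of \cite{BBCG,CGWW}. Our change of measure merges the two used in \cite{CGWW}, which are the usual devices for bounded and for Lipschitz perturbations \cite{HS,AS}. The closest earlier argument is that of Wang and Zhang \cite[Theorem 2.1]{WZ}, which refines \cite[Theorem 3.4.6]{Wbook}. They also use two cut-off copies of $f$, but their cut-offs do not satisfy \eqref{IMS}, so the two estimates remain coupled.

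Section 2 contains the statement and its complete proof, which quotes none of these results. Section 3 is not needed for the proof. It shows that the splitting gives the exact exponent for the Gaussian measure, and that our few departures from the wording of \cite{CGWW} are needed.

\section{\bf A general result.}

\subsection{Setting and statement.}

We assume that $V\in W^{1,2}_{loc}$ is locally bounded and, as above, that $\int e^{-V}dx=1$. Compactly supported Lipschitz functions are then dense in $W^{1,2}(\mu)$, so it is enough to prove \eqref{SP} for them. Bounds on Sobolev functions and their gradients are essential bounds. We only need (L) in its weak form: $W\in W^{1,2}_{loc}$ and
\begin{equation}\label{weak}
\int(\phi-b\one_B)\,W h\,d\mu\le\int\nabla W\cdot\nabla h\,d\mu
\end{equation}
for every compactly supported $h\ge0$ in $W^{1,2}$. This is (L) integrated by parts, $\LL$ carrying the Neumann condition if there is a boundary.

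\begin{theorem}[{\cite[Theorem 2.1]{CGWW}}]\label{main}
Let {\rm(L)} hold with $\phi(x)\to\infty$ as $\rho(x,o)\to\infty$. Let $T$ be locally Lipschitz, and let $d\lambda=e^{-T}dx$ satisfy {\rm(SPI)} with a non-increasing rate $\beta$. Then $\mu$ satisfies {\rm(SPI)}.

To be explicit, take compact sets $A_r\supset B$, $r\ge0$, increasing to $M$. Put $K_r=\{\rho(\cdot,A_r)\le2\}$ and
\begin{gather*}
\Phi(r)=\inf_{A_r^c}\phi,\qquad \Phi^{-1}(y)=\inf\{r\ge0:\Phi(r)\ge y\},\qquad \kappa=\inf_{K_0}e^{V-T},\\
g(r)=\sup_{K_r}|V-T|,\qquad G(r)=\sup_{K_r}|\nabla(V-T)|^2,\qquad H(r)=\Osc_{K_r}(V-T).
\end{gather*}
Then each of the following is a rate for $\mu$:
\begin{align*}
&(1)\quad \alpha(s)=\inf_{\varepsilon\in(0,1)}\frac5{2\varepsilon}\,
\beta\Big(\frac{\varepsilon s}{10}\wedge\frac\varepsilon{16}\wedge\frac{2(1-\varepsilon)}{G(r_\varepsilon)}\Big)\,e^{g(r_\varepsilon)},
&& r_\varepsilon=\Phi^{-1}\Big(\frac{4b}\varepsilon\vee\frac4{s\varepsilon}\Big);\\
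&(2)\quad \alpha(s)=2\kappa\,e^{2H(r_0\vee r)}\,\beta\Big(\frac{s\wedge4}8\,e^{-H(r)}\Big),
&& r=\Phi^{-1}\Big(\frac4s\vee\frac{bs}2\Big).
\end{align*}
\end{theorem}

It is understood that $\Phi(\Phi^{-1}(y))\ge y$. This is automatic when $A_r=\bigcap_{r'>r}A_{r'}$ for all $r$. If the infimum is not attained, $\Phi^{-1}(y)$ stands for any larger number. An expression in which $\Phi^{-1}$ or $G$ is infinite is read as $+\infty$.

The convention on $\Phi^{-1}$ and our two assumptions on $V$ are tacit in the proof in \cite{CGWW}. Formula (1) is the one printed there. Formula (2) is printed without $\kappa$ and with $s$ in place of $s\wedge4$, and in that form it is false. It agrees with ours for $s\le4$, once the free additive constant in $T$ is chosen so that $\kappa=1$. Subsection \ref{needed} justifies each of these points.

\subsection{Proof.}

The two rates are the cases $F=V-T$ and $F=0$ of one estimate.

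\begin{proposition}\label{key}
Assume {\rm(L)} and let $\lambda$ be as above. Let $s>0$, and let $A\supset B$ be a compact set such that
$$\phi\ge m:=\frac2s\vee\frac{2bs}{s+4}\quad\text{on }A^c .$$
For a locally bounded $F\in W^{1,2}_{loc}$ put, with $K=\{\rho(\cdot,A)\le2\}$,
$$S=\sup_K(V-T),\qquad G_F=\sup_K|\nabla F|^2,\qquad H_F=\Osc_K(V-T-F).$$
If $\varepsilon\in(0,1]$ and $t>0$ satisfy $te^{H_F}\le\frac{\varepsilon s}{s+4}$ and $tG_F\le2(1-\varepsilon)$, then \eqref{SP} holds with
$$\alpha(s)=\frac2\varepsilon\,e^{S+H_F}\beta(t).$$
\end{proposition}

\begin{proof}
Let $\omega=\arctan(2/\sqrt s)$, so that $\sin^2\omega=\frac4{s+4}$ and $\cos^2\omega=\frac s{s+4}$. Set
$$\theta=\omega\,\big(1-\tfrac12\rho(\cdot,A)\big)_+,\qquad u=f\sin\theta,\qquad v=f\cos\theta .$$
We have $\theta=\omega$ on $A$ and $|\nabla\theta|\le\omega/2\le s^{-1/2}$. Hence \eqref{IMS} gives
\begin{equation}\label{a}
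s\EE(u)+s\EE(v)\le s\EE(f)+\mu(f^2\one_{A^c}).
\end{equation}

For $v$ we use \eqref{weak} with $h=v^2/W$. Since $\nabla W\cdot\nabla h=|\nabla v|^2-|\nabla v-\frac vW\nabla W|^2$, we get $\mu(\phi v^2)\le\EE(v)+b\cos^2\omega\;\mu(f^2\one_A)$. Multiplying by $2/m$ gives
\begin{equation}\label{b}
2\mu(v^2\one_{A^c})\le s\EE(v)+\mu(f^2\one_A).
\end{equation}

For $u$, which vanishes outside $K$, we use the reference measure. Add a constant to $F$ so that $0\le V-T-F\le H_F$ on $K$. On this set, $\nu=e^{-F}\lambda$ satisfies $\mu\le\nu\le e^{H_F}\mu$, and $2(V-T)-F\le S+H_F$. The (SPI) for $\lambda$, applied to $ue^{-F/2}$, reads
\begin{align*}
\nu(u^2)&\le t\,\nu\big(|\nabla u-\tfrac12u\nabla F|^2\big)+\beta(t)\,\mu\big(|u|e^{V-T-F/2}\big)^2\\
&\le 2te^{H_F}\EE(u)+(1-\varepsilon)\,\nu(u^2)+e^{S+H_F}\beta(t)\,\mu(|u|)^2 .
\end{align*}
Now $2te^{H_F}\le\frac12\varepsilon s\sin^2\omega$, and $|u|\le|f|\sin\omega$ with equality on $A$. Therefore
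\begin{equation}\label{c}
2\mu(f^2\one_A)+2\mu(u^2\one_{A^c})\le\frac{2\,\nu(u^2)}{\sin^2\omega}\le s\EE(u)+\alpha(s)\,\mu(|f|)^2 .
\end{equation}

The sum of \eqref{a}, \eqref{b} and \eqref{c} is $2\mu(f^2)\le s\EE(f)+\mu(f^2)+\alpha(s)\mu(|f|)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For the first assertion, take for $A$ a large closed ball, $F=0$, $\varepsilon=1$ and $t$ small.

For (1), take $A=A_{r_\varepsilon}$ and $F=V-T$. Then $H_F=0$, $G_F=G(r_\varepsilon)$ and $S\le g(r_\varepsilon)$.

For (2), take $A=A_r$, $F=0$ and $\varepsilon=1$. Then $G_F=0$, $H_F=H(r)\le H(r_0\vee r)$ and $e^S\le\kappa e^{H(r)}$.

In both cases let $t$ be the argument of $\beta$ in the formula. The conditions on $\phi$ and $t$ hold because
$$\frac s{10}\wedge\frac1{16}\le\frac{s\wedge4}8\le\frac s{s+4}\le1\wedge\frac s4 ,$$
so Proposition \ref{key} applies.
\end{proof}

\begin{remark}\label{right}
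With $\omega=\pi/2$ the function $v$ vanishes on $A$, and $b$ disappears. Put $k=\frac1s+\frac{\pi^2}{16}$, and assume instead that $\phi\ge k$ on $A^c$, $2kte^{H_F}\le\varepsilon$ and $tG_F\le2(1-\varepsilon)$. The three steps become
\begin{gather*}
\EE(u)+\EE(v)\le\EE(f)+\tfrac{\pi^2}{16}\mu(f^2),\qquad k\mu(v^2)\le\EE(v),\\
k\mu(u^2)\le\EE(u)+\tfrac k\varepsilon e^{S+H_F}\beta(t)\mu(|f|)^2 .
\end{gather*}
Their sum gives \eqref{SP} with $\alpha(s)=\frac{sk}\varepsilon e^{S+H_F}\beta(t)$. \hfill$\diamondsuit$
\end{remark}

\section{\bf Examples in $\R^n$.}

\subsection{The Gaussian measure.}\label{gauss}

Let $\mu$ be the standard Gaussian measure and $T=0$. Nash's inequality \cite{Nash} says that Lebesgue measure satisfies (SPI) with $\beta(t)=c_nt^{-n/2}$. For $W=e^{|x|^2/4}$ we have $\LL W/W=\frac n2-\frac14|x|^2$. So (L) holds with $\phi=1\vee(\frac14|x|^2-\frac n2)$, $b=1+\frac n2$ and $r_0^2=2n+4$.

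For $s\le1$, apply Remark \ref{right} to the centered ball of radius $R=\sqrt{4k+2n}$, with $F=V$, $\varepsilon=\frac12$ and $t=(R+2)^{-2}$. This gives
$$\log\alpha(s)=\frac2s+O(s^{-1/2})\qquad(s\to0),$$
whereas (1), with the same $W$, gives the leading term $8/s$.

The constant $2$ is optimal. Take $f=e^{x_1^2/4}\chi(x_1-a)$, where $a>0$ and $\chi\ne0$ is a fixed smooth function supported in $[0,1]$. Then $\EE(f)\le(\frac a2+C)^2\mu(f^2)$, and $\mu(|f|)^2\le e^{-a^2/2}\mu(f^2)$ by Cauchy--Schwarz. Choosing $\frac a2+C=s^{-1/2}-1$ shows that, for small $s$, every rate satisfies
$$\alpha(s)\ge\sqrt s\,e^{a^2/2}=e^{2/s-O(s^{-1/2})}.$$

\subsection{About the statement of the theorem.}\label{needed}

\subsubsection{Normalization}
Adding $c$ to $T$ multiplies $\beta$ by $e^c$ and leaves $H$ unchanged. Without $\kappa$, formula (2) would tend to $0$ as $c\to-\infty$, while $f=1$ forces $\alpha\ge1$. Adding $c$ to both $V$ and $T$ shows in the same way that (1) requires $V$ to be normalized. If $d\mu=Z^{-1}e^{-V}dx$, Proposition \ref{key} gives (1) multiplied by $Z$.

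\subsubsection{The convention on $\Phi^{-1}$}
In the Gaussian case, let $A_r$ be the centered closed ball of radius $r_0$ for $r\le1$, and of radius $Rr$ for $r>1$. Given $s$, take $\varepsilon=\frac12$ and $R$ so large that $r_\varepsilon\le1$. Without the convention, (1) would give $\alpha(s)=O(s^{-n/2})$ as $s\to0$. This contradicts Subsection \ref{gauss}.

\subsubsection{Local boundedness of $V$}
Without it, $g$ and $H$ may be infinite, and even the first assertion fails. In $\R^3$ let $\delta_j=10^{-j}$ and $x_j=(10\delta_j,0,0)$ for $j\ge2$. The balls $B(x_j,4\delta_j)$ are disjoint and lie in the unit ball. Take a smooth $\chi\ge0$, supported in $[1,4]$ and equal to $1$ on $[2,3]$, and set
$$V=c+\frac{|x|^2}2+3\sum_{j\ge2}\log(1/\delta_j)\,\chi\big(|x-x_j|/\delta_j\big).$$
Then $V\in W^{1,2}_{loc}$, because $\sum j^2\delta_j<\infty$. Any smooth $W\ge1$ which equals $1$ on the unit ball and $e^{|x|^2/4}$ near infinity satisfies (L) with $\phi\to\infty$. But for $f_j=1\wedge(3-|x-x_j|/\delta_j)_+$ we have
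$$\mu(f_j^2)\ge\delta_j^3/C,\qquad\EE(f_j)\le C\delta_j^4,\qquad\mu(f_j)^2\le C\delta_j^6 ,$$
so \eqref{SP} fails for every $s$.

\subsubsection{Large $s$ in formula (2)}
In the proof of (2) in \cite{CGWW}, the coefficient of $\mu(f^2)$ should read $1-(1+b/\Phi(r))\,s/4$, so that argument gives nothing for $s\ge4$. We show that $s\wedge4$ cannot be replaced by $s$, even when $\kappa=1$. We do not claim that $4$ is the best threshold.

Let $s$ be large, $M=[-s,6]$, $o=-s$ and $r_0=s$. Put $A_r=M\setminus(0,5)$ for $r<s+1$ and $A_r=M$ otherwise, so that $K_0=M\setminus(2,3)$. Choose a Lipschitz $p:M\to(0,1]$ with
$$p=1\text{ on }A_0,\qquad p\ge10^{-3}\text{ on }K_0,\qquad\int_0^5p\,dx\le\frac1{40},\qquad\int_0^5\frac{dx}p=2s .$$
The last condition is met by lowering $p$ inside $(2,3)$. With $Z=\int p\,dx$, let $d\mu=p\,dx/Z$ and $d\lambda=dx/Z$. Then $\kappa=1$ and $H(r_0)=H(0)\le\log10^3$. Cutting $M$ into $\lceil(s+6)/\sqrt t\,\rceil$ equal intervals and using the Poincar\'e inequality on each gives the rate $\beta(t)=Z(t^{-1/2}+s^{-1})$ for $\lambda$.

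Let $q=-s^{-2}$ on $[-s,0]$ and $q=20/s$ on $(0,5)$. On $[5,6]$ let $q$ be the constant for which $\int qp\,dx=0$; it is at least $1/(2s)$. Define $W$ by $W(-s)=1$ and $pW'(x)=-\int_{-s}^xqp$. Then $\LL W=-q$ and $W'$ vanishes at both ends. Also $0\le pW'\le1/s$, whence $1\le W\le5$. Thus (L) holds with $b=2s^{-2}$, $\phi=4/s$ on $(0,5)$ and $\phi=s^{-2}$ elsewhere. Since $\Phi^{-1}(\frac4s\vee\frac{bs}2)=0$, the untruncated formula would give $\alpha(s)\le CZ/\sqrt s$ with an absolute constant $C$.

Now let $f=0$ on $[-s,0]$, $f'=1/(2sp)$ on $(0,5)$ and $f=1$ on $[5,6]$. Then $\mu(f^2)\ge1/Z$, $s\EE(f)=1/(2Z)$ and $\mu(f)\le2/Z$. So \eqref{SP} forces $\alpha(s)\ge Z/8$, a contradiction for large $s$.

\end{document}
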